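# The Field Size of Maximally Recoverable Grid Codes in Fixed Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grid codes protect an $m\times n$ array with one parity check on each row, one on each column, and $h$ global checks. They are studied for use in distributed storage. In 2025, Brakensiek, Dhar and Gopi constructed maximally recoverable grid codes over fields of size polynomial in $n$, with an exponent that grows linearly in $m$. In this paper, this growth is shown to be necessary, up to a factor $\log m$, in every fixed characteristic. Even for $h=1$, the field must have $n^{\Omega(m/\log m)}$ elements when $n$ is large. Two open problems are also stated.

## I. Introduction

Let $q=p^r$ with $p$ prime, and write $[m]=\{1,\dots,m\}$. A map $\gamma:[m]\times[n]\to\mathrm{GF}(q)^h$ defines an $(m,n,h)$ *grid code* $\mathcal C_\gamma$. Its codewords are the $m\times n$ arrays $Z$ over $\mathrm{GF}(q)$ whose row sums and column sums are all zero, and for which
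$$\sigma_\gamma(Z):=\sum_{u,c}Z(u,c)\,\gamma(u,c)=0 .$$
The code *corrects* an erasure pattern $E\subseteq[m]\times[n]$ if no nonzero codeword is supported in $E$. It is *maximally recoverable* (MR) if it corrects every pattern that some $(m,n,h)$ grid code corrects.

In a storage system, the row and column checks repair isolated failures, while the global checks deal with correlated ones. MR codes exist over all sufficiently large fields. Since the field size governs the cost of encoding and decoding, the main question is how small the field can be. Characteristic two is the case of most practical interest.

The study of these codes was begun by Gopalan, Hu, Kopparty, Saraf, Wang and Yekhanin [8]. For $m=n$, $h=1$ and $p=2$, Kane, Lovett and Rao [9] proved that the optimal field size is $2^{\Theta(n)}$. Brakensiek, Dhar and Gopi [3] considered fixed $m$ and $h$ with $n\to\infty$. They gave polynomial lower bounds, and constructions with an exponent linear in $m$. To the best of our knowledge, for no fixed $h$ and no fixed $p$ was it known whether the exponent has to tend to infinity with $m$.

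In this paper, we prove that it does, for every $h$ and every $p$. For example, an MR $(m,n,1)$ grid code in characteristic two with $m\ge8$ satisfies
$$q\ \ge\ \left(n\Big/\tbinom m2\right)^{1/H(1/\lfloor m/4\rfloor)},$$
where $H$ is the binary entropy function. This exponent is $(1/4-o(1))\,m/\log_2m$, while $m-1$ is attainable. The optimal exponent is thus determined up to a factor $O(\log m)$, which we have not been able to remove.

The proof has two parts. A code over a small field gives a polynomial of low degree that vanishes on all circuits of the complete graph on the rows, but not on the empty graph. We then show that no such polynomial exists.

## II. Preliminaries

This section collects the notation and the three tools needed later.

### A. Notation

- $p$ is a prime and $\mathbb F=\mathrm{GF}(p)$.
- An *edge* $uv$ on a set $W$ is a pair of distinct elements of $W$. It is **ordered if $p$ is odd, and unordered if $p=2$**.
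- A *circuit* of length $\ell\ge3$ is an edge set $\{v_0v_1,v_1v_2,\dots,v_{\ell-1}v_0\}$ with distinct $v_i$.
- $V(X)$ is the set of vertices of an edge set $X$.
- An $\mathbb F$-valued function $f$ on edge sets has *degree at most $k$* if there are $a_T\in\mathbb F$ with
$$f(X)=\sum_{T\subseteq X,\ |T|\le k}a_T\quad\text{for all }X .$$
- For $s\ge2$, we put
$$\tau_p(s)=\log_p\ \min_{0<x\le1}\ x^{-(p-1)/s}\,(1+x+\dots+x^{p-1}).$$

We have $\tau_2(s)=H(1/s)$. Taking $x=\theta/(1+\theta)$ with $\theta=(p-1)/s$ gives
$$\tau_p(s)\le\frac{p-1}{s}\,\log_p\!\left(e\Big(1+\frac{s}{p-1}\Big)\right).\tag{1}$$

### B. Functions of low degree on local families

Let $X(t)$ be edge sets indexed by $t=(t_1,\dots,t_L)$. We call the family *local* if, for each edge, its membership in $X(t)$ depends on at most one coordinate of $t$. The second part of the next lemma is a form of Smolensky's argument [13].

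**Lemma II.1.** *Let $f$ have degree at most $k$, and let $X(t)$ be a local family. Then $f(X(0))=0$ in each of the following cases.*

*(a) $t$ ranges over $\{0,1\}^{k+1}$, and $f(X(t))=0$ for all $t\neq0$.*

*(b) $t$ ranges over $\mathbb Z_w^{2k+1}$ for a prime $w\ne p$, and $f(X(t))=0$ whenever $\sum_it_i\ne0$.*

*Proof.* The function $g(t)=f(X(t))$ is a sum of functions that depend on at most $k$ coordinates each. In case (a), each summand ignores some coordinate. Hence $\sum_t(-1)^{t_1+\dots+t_{k+1}}g(t)=0$, and so $g(0)=0$.

In case (b), let $\zeta$ be a primitive $w$-th root of unity over $\mathbb F$. There is a unique expansion $g(t)=\sum_a\hat g(a)\zeta^{a\cdot t}$, and $\hat g(a)=0$ if $a$ has more than $k$ nonzero coordinates. The hypothesis gives $g(t)=\zeta^{\sum t_i}g(t)$, so $\hat g(a)=\hat g(a+\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$. Each of the $2k+1$ coordinates is nonzero in $a$ or in $a+\mathbf 1$. One of these two vectors therefore has more than $k$ nonzero coordinates, and $g=0$. ∎

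### C. The group algebra of $\mathbb F^r$

We use the method of Croot, Lev and Pach [6] and of Ellenberg and Gijswijt [7], in the group algebra form due to Petrov [10]. Let $A$ be the group algebra of the additive group $\mathbb F^r$ over $\mathbb F$. Its basis elements are written $\langle g\rangle$, so that $\langle g\rangle\langle g'\rangle=\langle g+g'\rangle$ and $\langle0\rangle=1$.

**Lemma II.2.** *Let $q=p^r$ and $s\ge2$. There is an ideal $J$ of $A$, invariant under the automorphism $\langle g\rangle\mapsto\langle-g\rangle$, such that $J^s=0$ and $\dim A/J\le q^{\tau_p(s)}$.*

*Proof.* Let $g_1,\dots,g_r$ be a basis of $\mathbb F^r$ and put $z_i=\langle g_i\rangle-1$. Then $A=\mathbb F[z_1,\dots,z_r]/(z_1^p,\dots,z_r^p)$. The augmentation ideal $I=(z_1,\dots,z_r)$ is invariant, and $I^{(p-1)r+1}=0$.

Take $J=I^{D+1}$ with $D=\lfloor(p-1)r/s\rfloor$. Then $J^s=0$. The dimension of $A/J$ is the number of vectors in $\{0,\dots,p-1\}^r$ with coordinate sum at most $D$. For $0<x\le1$, this is at most $x^{-(p-1)r/s}(1+x+\dots+x^{p-1})^r$. ∎

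### D. Consistent weights on injections

Let $W$ be a finite set with $|W|>m$. In variables $x_{vj}$, with $v\in W$ and $j\in[m]$, consider the polynomials
$$1-\sum_jx_{vj},\qquad x_{vj}x_{v'j}\ (v\ne v'),\qquad x_{vj}x_{vj'}\ (j\ne j'),\qquad x_{vj}^2-x_{vj}.\tag{2}$$
Razborov [11] proved that, over any field, this system has no polynomial calculus refutation of degree at most $m/2$. In particular, $1$ is not in the linear span of the multiples of the polynomials (2) that have degree at most $m/2$. This is the only nonelementary result used in the proof of the lower bound.

**Lemma II.3.** *One can assign a weight $\omega(\varphi)\in\mathbb F$ to every injection $\varphi:V\to[m]$ with $V\subseteq W$ and $|V|\le m/2$, in such a way that the empty map has weight $1$ and*
$$\sum_{\varphi:V\hookrightarrow[m],\ \varphi|_{V'}=\psi}\omega(\varphi)=\omega(\psi)\tag{3}$$
*for every $V'\subseteq V$ and every injection $\psi:V'\to[m]$.*

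*Proof.* Choose a linear functional $\Lambda$ that vanishes on the span above and has $\Lambda(1)=1$. For any map $\varphi:V\to[m]$ with $|V|\le m/2$, put $\omega(\varphi)=\Lambda\big(\prod_{v\in V}x_{v\varphi(v)}\big)$. The second family in (2) shows that non-injective maps have weight zero. The first family gives (3) when $|V\setminus V'|=1$, and the general case follows by iteration. ∎

## III. Grid codes and the cycles of the grid

We regard an erasure pattern $E$ as a bipartite graph between rows and columns. Its *cycle rank* $\mu(E)$ is the number of cells, minus the number of vertices, plus the number of components. Let $\mathcal Z(E)$ be the space of arrays supported in $E$ whose row and column sums vanish. This is the cycle space of $E$. It has dimension $\mu(E)$, and has a basis with entries in $\{0,\pm1\}$.

**Lemma III.1.** *The code $\mathcal C_\gamma$ is MR if and only if $\sigma_\gamma$ is injective on $\mathcal Z(E)$ for every $E$ with $\mu(E)\le h$.*

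*Proof.* The code corrects $E$ exactly when $\sigma_\gamma$ is injective on $\mathcal Z(E)$. Every linear map from $\mathcal Z(E)$ to $\mathrm{GF}(q)^h$ is the restriction of some $\sigma_{\gamma'}$. So some grid code corrects $E$ exactly when $\mu(E)\le h$. ∎

A *cycle of the grid* consists of distinct rows $u_1,\dots,u_\ell$ and distinct columns $c_1,\dots,c_\ell$, where $\ell\ge2$. With $u_{\ell+1}=u_1$, its *sum* is
$$\sum_{i=1}^{\ell}\big(\gamma(u_{i+1},c_i)-\gamma(u_i,c_i)\big).\tag{4}$$
For $h=1$, Lemma III.1 says that $\mathcal C_\gamma$ is MR if and only if no cycle of the grid has sum zero. This criterion is due to [8].

## IV. A basic theorem about functions that vanish on circuits

The following theorem is the core of the paper.

**Theorem IV.1.** *Let $k\ge1$ and $m\ge4k+4$. Let $f$ be a function of degree at most $k$ on the edge sets on $[m]$. If $f$ vanishes on every circuit, then $f(\emptyset)=0$.*

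When $f$ is the indicator function of a system of linear equations, this is a statement about zero-sum cycles in complete graphs, as studied in [1] and [4]. Here $f$ is arbitrary. We first prove the theorem with quadratically many vertices.

**Lemma IV.2.** *Let $k\ge1$ and $|W|\ge4(k+1)(2k+1)$. If a function $f$ of degree at most $k$ vanishes on every circuit on $W$, then $f(\emptyset)=0$.*

*Proof.* Put $L=2k+1$, and call a circuit *long* if its length is at least $4L$. We claim that $f(Y)=0$ whenever $Y$ is a union of $\kappa\ge1$ vertex-disjoint long circuits.

We use induction on $\kappa$, the case $\kappa=1$ being the hypothesis. Let $\kappa\ge2$, and let $C,C'$ be two of the circuits of $Y$. Put $w=2$ if $p$ is odd, and $w=3$ if $p=2$.

Below we choose pairwise vertex-disjoint edges $x_i^ay_i^a$ of $C\cup C'$, for $i\in[L]$ and $a\in\mathbb Z_w$. Deleting them will split $C\cup C'$ into paths from $y_i^a$ to $x_{i+1}^a$, for $i<L$, and $w$ further *closing paths*. For $t\in\mathbb Z_w^L$, let $Y(t)$ be obtained from $Y$ by replacing each $x_i^ay_i^a$ with $x_i^ay_i^{a+t_i}$. Writing $b=\sum_it_i$, the set $Y(t)$ then consists of

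- $w$ vertex-disjoint paths, joining $x_1^a$ to $y_L^{a+b}$ for $a\in\mathbb Z_w$;
- the closing paths; and
- the other $\kappa-2$ circuits.

*Case A, where $p$ is odd.* Choose $x_1^0y_1^0,\dots,x_L^0y_L^0$ in this order along $C$, and $x_1^1y_1^1,\dots,x_L^1y_L^1$ in this order along $C'$. The closing paths run from $y_L^a$ to $x_1^a$. If $b=1$, the paths join into one directed circuit, which visits $x_1^0,\,y_L^1,\,x_1^1,\,y_L^0$ in turn.

*Case B, where $p=2$.* Choose $2L$ edges on $C$ so that their ends occur in the cyclic order
$$x_1^0,\,y_1^0,\,\dots,\,x_L^0,\,y_L^0,\ \ y_L^1,\,x_L^1,\,\dots,\,y_1^1,\,x_1^1 .$$
Choose $x_1^2y_1^2,\dots,x_L^2y_L^2$ in this order along $C'$. The closing paths join $x_1^0$ to $x_1^1$, $\ y_L^0$ to $y_L^1$, and $y_L^2$ to $x_1^2$. If $b\neq0$, the paths join into one undirected circuit, which visits in turn
$$x_1^0,\,y_L^1,\,y_L^0,\,x_1^2,\,y_L^2,\,x_1^1\quad(b=1),\qquad\quad x_1^0,\,y_L^2,\,x_1^2,\,y_L^1,\,y_L^0,\,x_1^1\quad(b=2).$$

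In both cases, no edge $x_i^ay_i^{a'}$ with $a\neq a'$ belongs to $Y$, and the family $Y(t)$ is local. For $b\ne0$, the set $Y(t)$ is a union of $\kappa-1$ vertex-disjoint long circuits, so $f(Y(t))=0$. Lemma II.1(b) gives $f(Y)=f(Y(0))=0$, which proves the claim.

Finally, $W$ contains vertex-disjoint circuits $C_1,\dots,C_{k+1}$ of length $4L$. Applying Lemma II.1(a) to $X(t)=\bigcup_{t_i=1}C_i$ gives $f(\emptyset)=0$. ∎

To reduce the number of vertices, we extend $f$ to a larger vertex set. This step is close in spirit to the bounds on torsion in FI-modules of Church and Ellenberg [5].

*Proof of Theorem IV.1.* Let $a_T$ be the coefficients of $f$. Take a set $W$ with $|W|>m$ that is large enough for Lemma IV.2, and take the weights of Lemma II.3. For edge sets $T$ and $Y$ on $W$ with $|T|\le k$, define
$$\tilde a_T=\sum_{\psi:V(T)\hookrightarrow[m]}\omega(\psi)\,a_{\psi(T)},\qquad\tilde f(Y)=\sum_{T\subseteq Y,\ |T|\le k}\tilde a_T .$$
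This makes sense because $|V(T)|\le2k\le m/2$. The function $\tilde f$ has degree at most $k$, and $\tilde f(\emptyset)=f(\emptyset)$. By Lemma IV.2, it suffices to show that $\tilde f$ vanishes on every circuit $Y$ on $W$. We use induction on the length $\ell$ of $Y$.

If $\ell\le2k+2$, then $|V(Y)|\le m/2$, and (3) gives
$$\tilde f(Y)=\sum_{\varphi:V(Y)\hookrightarrow[m]}\omega(\varphi)\sum_{T\subseteq Y,\ |T|\le k}a_{\varphi(T)}=\sum_{\varphi:V(Y)\hookrightarrow[m]}\omega(\varphi)\,f(\varphi(Y)).$$
Each $\varphi(Y)$ is a circuit on $[m]$, so this sum is zero.

If $\ell\ge2k+3$, let $v_0,\dots,v_{2k+2}$ be consecutive vertices of $Y$. For $t\in\{0,1\}^{k+1}$, form $Y(t)$ by replacing the two edges $v_{2i-2}v_{2i-1}$ and $v_{2i-1}v_{2i}$ with $v_{2i-2}v_{2i}$, for every $i$ with $t_i=1$. This family is local. Each $Y(t)$ is a circuit of length at least $\ell-k-1\ge3$, and is shorter than $Y$ when $t\neq0$. The induction hypothesis and Lemma II.1(a) give $\tilde f(Y)=0$. ∎

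## V. The lower bound on the field size

We begin with one global check.

**Theorem V.1.** *Let $m\ge8$, $s=\lfloor m/4\rfloor$ and $q=p^r$. If there is an MR $(m,n,1)$ grid code over $\mathrm{GF}(q)$, then*
$$n\le\binom m2\,q^{\tau_p(s)} .$$

*Proof.* Let $\mathcal C_\gamma$ be such a code, and identify the additive group of $\mathrm{GF}(q)$ with $\mathbb F^r$. Take $A$ and $J$ from Lemma II.2, and put $\rho=\dim A/J$. Assume that $n>\binom m2\rho$. We shall find a cycle of the grid with sum zero.

For distinct rows $u,v$, write $\delta_{uv}(c)=\gamma(v,c)-\gamma(u,c)$. Go through the pairs $u<v$ one at a time. For each pair, select a set $P_{uv}$ of at most $\rho$ columns not selected before, such that the elements $\langle\delta_{uv}(c)\rangle$ with $c\in P_{uv}$ span the same subspace of $A/J$ as those coming from all columns not selected before.

The sets $P_{uv}$ are pairwise disjoint, and some column $c^*$ is never selected. It was available at every step, so there are $\lambda_c\in\mathbb F$ with
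$$\langle\delta_{uv}(c^*)\rangle\equiv\sum_{c\in P_{uv}}\lambda_c\,\langle\delta_{uv}(c)\rangle\pmod J\qquad(u<v).$$
Put $P_{vu}=P_{uv}$. For all distinct $u,v$, define
$$U_{uv}=\sum_{c\in P_{uv}}\lambda_c\,\big\langle\delta_{uv}(c)-\delta_{uv}(c^*)\big\rangle .$$
For $u<v$, we have $U_{uv}-1\in J$. The same holds for $U_{vu}$, which is the image of $U_{uv}$ under $\langle g\rangle\mapsto\langle-g\rangle$. If $p=2$, then $U_{uv}=U_{vu}$. Thus $U_e$ is well defined for every edge $e$ on $[m]$, in the sense of Section II-A.

For an edge set $X$, let $f(X)$ be the coefficient of $\langle0\rangle$ in
$$\prod_{e\in X}U_e=\sum_{T\subseteq X}\ \prod_{e\in T}(U_e-1).$$
The terms with $|T|\ge s$ vanish, since $J^s=0$. Hence $f$ has degree at most $s-1$, and $f(\emptyset)=1$. As $m\ge4s$, Theorem IV.1 provides a circuit $X=\{u_1u_2,\dots,u_\ell u_1\}$ with $f(X)\ne0$.

Expanding the product of the $U_e$, we obtain columns $c_i\in P_{u_iu_{i+1}}$ such that
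$$\sum_{i=1}^\ell\delta_{u_iu_{i+1}}(c_i)=\sum_{i=1}^\ell\delta_{u_iu_{i+1}}(c^*).$$
The right side telescopes to zero. Since $\ell\ge3$, the unordered pairs $\{u_i,u_{i+1}\}$ are distinct, and so the columns $c_i$ are distinct. We have found a cycle of the grid whose sum (4) is zero, contrary to Lemma III.1. Therefore $n\le\binom m2\rho$, and Lemma II.2 gives the stated bound. ∎

**Example V.2.** Let $p=2$. For $m=64$, $256$ and $1024$, Theorem V.1 gives $q=\Omega(n^{2.9})$, $\Omega(n^{8.6})$ and $\Omega(n^{27})$, respectively.

Additional global checks cost only two rows.

**Theorem V.3.** *Let $m\ge10$, $n\geq h+2$ and $s=\lfloor(m-2)/4\rfloor$. If there is an MR $(m,n,h)$ grid code over $\mathrm{GF}(q)$, where $q=p^r$, then*
$$n-h\le\binom{m-2}2\,q^{\tau_p(s)} .$$

*Proof.* Let $E_0$ be the $2\times h$ subarray in the last two rows and last $h$ columns. Then $\mu(E_0)=h-1$, so $B=\sigma_\gamma(\mathcal Z(E_0))$ is a hyperplane of $\mathrm{GF}(q)^h$.

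Take any cycle in the first $m-2$ rows and first $n-h$ columns. Its union with $E_0$ has cycle rank $h$, so its sum lies outside $B$ by Lemma III.1. Reducing $\gamma$ modulo $B$ therefore gives an MR $(m-2,n-h,1)$ grid code over $\mathrm{GF}(q)$. Now apply Theorem V.1. ∎

## VI. Comparison with constructions

The two lemmas of this section use known methods, and we claim no novelty for them. They show how close the lower bound is to the truth, and why it must depend on $p$.

Let $q_p(m,n,h)$ be the least power $q$ of $p$ for which an MR $(m,n,h)$ grid code over $\mathrm{GF}(q)$ exists. The first construction is of the kind given in [3].

**Lemma VI.1.** *For $m,n\ge2$ and $h\ge1$, we have $q_p(m,n,h)\le(p^mn)^{m+h-2}$.*

*Proof.* Let $K$ be an extension of $\mathrm{GF}(p^m)$ with $n\le|K|\le p^mn$. Choose $a_1,\dots,a_m\in K$ linearly independent over $\mathbb F$, and distinct $x_1,\dots,x_n\in K$. Identify $K^{m+h-2}$ with $\mathrm{GF}(q)$ as an $\mathbb F$-space, and put
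$$\gamma_0(u,c)=a_u\,(x_c,x_c^2,\dots,x_c^{m+h-2}),\qquad\gamma=(\gamma_0,\gamma_0^p,\dots,\gamma_0^{p^{h-1}}),$$
where the powers of $\gamma_0$ are taken in $\mathrm{GF}(q)$.

Let $\mu(E)\le h$, and let $Z\in\mathcal Z(E)$ be nonzero with entries in $\mathbb F$. Each nonzero column of $Z$ has at least two nonzero entries, so $Z$ has at most $m+h-1$ nonzero columns. For these columns, the elements $\xi_c=\sum_uZ(u,c)a_u$ are nonzero, and $\sum_c\xi_c=0$. The Vandermonde determinant then shows that $\sigma_{\gamma_0}(Z)\ne0$.

Hence $\sigma_{\gamma_0}$ maps a $\{0,\pm1\}$-basis of $\mathcal Z(E)$ to elements that are linearly independent over $\mathbb F$. Their Moore matrix has full rank, so $\sigma_\gamma$ is injective on $\mathcal Z(E)$. ∎

Theorem V.3, inequality (1) and Lemma VI.1 together give the main conclusion.

**Theorem VI.2.** *Fix a prime $p$ and an integer $h\ge1$. Then*
$$(1-o(1))\,\frac{m}{4(p-1)\log_pm}\ \le\ \liminf_{n\to\infty}\frac{\log q_p(m,n,h)}{\log n}\ \le\ \limsup_{n\to\infty}\frac{\log q_p(m,n,h)}{\log n}\ \le\ m+h-2,$$
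*where $o(1)\to0$ as $m\to\infty$.*

The characteristic cannot be allowed to grow with $n$. This follows from Behrend's method [2], which has been applied to the same cycle equations in work on separating hash families [12], [14].

**Lemma VI.3.** *For fixed $m$, there are MR $(m,n,1)$ grid codes over prime fields of size $n\,2^{O(\sqrt{\log n})}$.*

*Proof.* By interpolation, choose $\alpha_1,\dots,\alpha_m\in\mathbb Z[T]$ such that every ordering $\pi$ of $[m]$ is the strict order of their values throughout some interval $I_\pi$ with rational ends.

Consider the $2^{d^2}$ polynomials $x$ of degree less than $d$ with coefficients in $\{0,\dots,2^d-1\}$. The $m\cdot m!$ integrals $\int_{I_\pi}\alpha_ux^2\,dT$ have size $2^{O(d)}$ and a common denominator of size $2^{O(d)}$. They are therefore all constant on some set of $2^{d^2-O(d)}$ polynomials. Use $n$ of these polynomials as columns, with $d=\sqrt{\log_2n}+O(1)$.

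Put $\gamma(u,x)=\alpha_u(\beta)x(\beta)\bmod P$, for a sufficiently large integer $\beta=2^{d+O(1)}$ and prime $P=2^{d^2+O(d)}$. A cycle with sum zero then gives an identity $\sum_iw_ix_i=0$ in $\mathbb Z[T]$, where $w_i=\alpha_{u_{i+1}}-\alpha_{u_i}$. Since also $\sum_iw_i=0$, we get
$$\sum_{i<\ell}w_i\,(x_i-x_\ell)^2=\sum_{i\le\ell}w_i\,x_i^2 .$$
Integrate over an interval $I_\pi$ on which $w_1,\dots,w_{\ell-1}$ are positive. The right side telescopes to zero. Hence all the $x_i$ are equal, which is impossible because the columns of a cycle are distinct. ∎

## VII. Concluding remarks

In fixed characteristic and with a fixed number of global checks, the optimal field-size exponent of MR grid codes lies between $\Omega(m/\log m)$ and $O(m)$. Theorem IV.1 is linear in the degree, so the logarithm enters only through Lemma II.2. We close with two questions.

**Open Problem VII.1.** Is $\liminf_{n\to\infty}\log q_2(m,n,1)/\log n$ bounded below by a positive constant times $m$?

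**Open Problem VII.2.** What is the order of $\log q_2(m,n,1)$ when $n=m^c$ for a fixed $c>2$? Theorem V.1 and Lemma VI.1 place it between $\Omega(m)$ and $O(m\log m)$.

## References

[1] N. Alon and M. Krivelevich, "Divisible subdivisions," *J. Graph Theory*, vol. 98, 2021.

[2] F. A. Behrend, "On sets of integers which contain no three terms in arithmetical progression," *Proc. Nat. Acad. Sci. USA*, vol. 32, pp. 331–332, 1946.

[3] J. Brakensiek, M. Dhar, and S. Gopi, "Improved constructions and lower bounds for maximally recoverable grid codes," arXiv preprint, 2025.

[4] M. Christoph, C. Knierim, A. Martinsson, and R. Steiner, "Improved bounds for zero-sum cycles in $\mathbb Z_p^d$," *J. Combin. Theory Ser. B*, 2025.

[5] T. Church and J. S. Ellenberg, "Homology of FI-modules," *Geom. Topol.*, vol. 21, 2017.

[6] E. Croot, V. F. Lev, and P. P. Pach, "Progression-free sets in $\mathbb Z_4^n$ are exponentially small," *Ann. of Math.*, vol. 185, pp. 331–337, 2017.

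[7] J. S. Ellenberg and D. Gijswijt, "On large subsets of $\mathbb F_q^n$ with no three-term arithmetic progression," *Ann. of Math.*, vol. 185, pp. 339–343, 2017.

[8] P. Gopalan, G. Hu, S. Kopparty, S. Saraf, C. Wang, and S. Yekhanin, "Maximally recoverable codes for grid-like topologies," in *Proc. ACM-SIAM Symp. Discrete Algorithms*, 2017.

[9] D. Kane, S. Lovett, and S. Rao, "The independence number of the Birkhoff polytope graph, and applications to maximally recoverable codes," *SIAM J. Comput.*, vol. 48, 2019.

[10] F. Petrov, "Combinatorial results implied by many zero divisors in a group ring," arXiv preprint, 2016.

[11] A. A. Razborov, "Lower bounds for the polynomial calculus," *Comput. Complexity*, vol. 7, pp. 291–324, 1998.

[12] C. Shangguan and G. Ge, "Separating hash families: A Johnson-type bound and new constructions," *SIAM J. Discrete Math.*, vol. 30, 2016.

[13] R. Smolensky, "Algebraic methods in the theory of lower bounds for Boolean circuit complexity," in *Proc. ACM Symp. Theory of Computing*, 1987, pp. 77–82.

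[14] X. Wei, X. Zhang, and G. Ge, "Separating hash families with large universe," *J. Combin. Theory Ser. A*, 2025.
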